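\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\States}{\operatorname{States}_C}
\newcommand{\Rows}{\operatorname{Rows}_C}
\newcommand{\MLQ}{\operatorname{MLQ}_C}
\newcommand{\proj}{\operatorname{proj}_C}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\wt}{wt}
\newcommand{\col}[1]{\mathsf{#1}}

\title{A short proof of the multiline queue formula\\ for the open-boundary TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
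The multispecies totally asymmetric simple exclusion process (TASEP) with open boundaries is a Markov chain on signed words, with boundary rates $\alpha$ and $\beta$. Mandelshtam and Valencia-Porras used Kirillov--Reshetikhin crystals to show that, at $\alpha=\beta=1$, its stationary distribution counts type $C$ multiline queues. We give a short elementary proof: three local relations imply that the sum of the queueing maps over a single row commutes with the generator. The same relations give a brief proof that their crystal Markov chain projects to the TASEP, and they extend the formula to all $\alpha,\beta>0$.
\end{abstract}

\section{Introduction}

A state of the \emph{open-boundary multispecies TASEP} is a word of $n$ integers. Two neighboring entries in decreasing order are exchanged at rate $1$, a negative first entry changes sign at rate $\alpha$, and a positive last entry changes sign at rate $\beta$. The absolute values of the nonzero entries are conserved, and they form a partition $\lambda$. The process is related to Koornwinder polynomials \cite{CGdGW} and to random walks in the affine Weyl group of type $C$ \cite{AALP}.

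For $\lambda=(1^n)$, the stationary distribution was computed by the matrix ansatz \cite{DEHP} and later described by two-line configurations \cite{DS}. On a circle, Ferrari and Martin \cite{FM} treated any number of species by means of multiline queues. Mandelshtam and Valencia-Porras \cite{MVP} recently found the open-boundary counterpart. They defined a set $\MLQ(\lambda,n)$ of \emph{type $C$ multiline queues} with a projection $\proj$ to states, and proved that for $\alpha=\beta=1$ the stationary probability of a state $\tau$ is
\begin{equation}\label{eq:main}
\pi(\tau)=\frac{|\{M\in\MLQ(\lambda,n):\proj(M)=\tau\}|}{|\MLQ(\lambda,n)|}.
\end{equation}
Their proof, the only one we know of, identifies the queues with a tensor product of Kirillov--Reshetikhin crystals and builds a Markov chain from the crystal operators. This chain is irreducible by a theorem of Kashiwara \cite{Kas}. That it projects to the TASEP is shown by a case analysis which follows the effect of a crystal operator through all the lines of a queue.

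We prove \eqref{eq:main} with no crystals and no auxiliary Markov chain, and we never consider more than one row at a time. A row $Q$ acts on words by a queueing map $q_Q$. If $\theta_i$ is the TASEP move at position $i$, we show that
\[
\sum_Q(\theta_i\,q_Q-q_Q\,\theta_i)=\sum_Q\bigl(\wt(Q)_{i+1}-\wt(Q)_i\bigr)\,q_Q ,
\]
where $\wt(Q)_j$ is the average of the two entries in column $j$ of $Q$. The right side telescopes in $i$. So $\sum_Q q_Q$ commutes with the generator, and \eqref{eq:main} follows by adding rows one at a time to the empty state.

The queues, the projection, and the description of type $C$ pairing on a circle of $2n$ sites all come from \cite{MVP}. For the TASEP on a circle, Arita, Ayyer, Mallick and Prolhac \cite{AAMP} showed that adding a line intertwines the generators, using a matrix form of the telescoping argument of \cite{DEHP}; we follow their strategy. Our local relations are an operator form of the rule behind the ringing paths of \cite{FM}. The new step is the cancellation among type $C$ rows in Proposition~\ref{prop:key}. None of our proofs relies on a result from these papers.

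Section~\ref{sec:prelim} gives the definitions, and Section~\ref{sec:proof} proves \eqref{eq:main}. Section~\ref{sec:further}, which is not needed for that proof, uses the local relations twice more. We first recover the theorems of \cite{MVP} on the type $C$ crystal Markov chain. We then give a formula for general $\alpha$ and $\beta$, a problem left open in \cite[Section~4.4]{MVP}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The open-boundary TASEP}

A \emph{word} is an element $\sigma\in\mathbb Z^n$. We write $\bar m=-m$, and $\varnothing$ for the word $(0,\ldots,0)$. With the convention $\sigma_0=\sigma_{n+1}=0$, put
\begin{equation}\label{eq:d}
d_i(\sigma)=\sigma_i-\sigma_{i+1}\quad(0\le i\le n),\qquad\text{so that}\qquad \sum_{i=0}^n d_i(\sigma)=0 .
\end{equation}
For $0<i<n$, let $s_i$ exchange entries $i$ and $i+1$. Let $s_0$ and $s_n$ negate the first and the last entry, respectively. Define $\theta_i\sigma=s_i\sigma$ if $d_i(\sigma)\ge0$, and $\theta_i\sigma=\sigma$ if $d_i(\sigma)\le 0$. The two rules agree when $d_i(\sigma)=0$.

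\begin{definition}[TASEP]
Let $\lambda$ be a partition with at most $n$ parts, and let $\States(\lambda,n)$ be the set of words whose nonzero entries have the parts of $\lambda$ as their absolute values. The \emph{open-boundary TASEP} on this set applies $\theta_0$ at rate $\alpha$, $\theta_n$ at rate $\beta$, and every other $\theta_i$ at rate $1$.
\end{definition}

We take $\alpha=\beta=1$ until Section~\ref{sec:rates}. The discrete-time chain of \cite{MVP}, which applies a uniformly chosen $\theta_i$, has the same stationary distribution. That distribution is unique by the following standard fact.

\begin{lemma}\label{lem:irr}
The TASEP on $\States(\lambda,n)$ is irreducible.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is not empty. Mark an entry of largest absolute value. It can pass any entry to the right when positive and to the left when negative (passing an equal entry only moves the mark), and it changes sign at the ends. So it can reach any position with either sign, while the word formed by the other $n-1$ entries stays the same. Any transition of this shorter word can be performed after moving the marked entry to an end where it is not in the way. The claim follows by induction on $n$.
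\end{proof}

\subsection{Type $C$ rows and multiline queues}

A \emph{line} is a word in $\{1,0,\bar1\}^n$. The letters $1$ and $\bar 1$ are the circles and squares of \cite{MVP}. Let $Q=(B,T)$ be a pair of lines, \emph{bottom} and \emph{top}, whose zeros are in the same positions. We name the five possible columns and read $Q$ as a lattice path:
\[
\begin{array}{c|ccccc}
\text{column}&\col P&\col N&\col O&\col U&\col D\\\hline
T_j&1&\bar1&0&\bar1&1\\
B_j&1&\bar1&0&1&\bar1\\\hline
\text{step}&\text{level}&\text{level}&\text{level}&\text{up}&\text{down}\\
\wt(Q)_j&1&\bar1&0&0&0
\end{array}
\]
The last line of the table defines the word $\wt(Q)$, with $\wt(Q)_j=(B_j+T_j)/2$. We write $d_i(Q)=d_i(\wt(Q))$ and $s_iQ=(s_iB,s_iT)$.

\begin{definition}[Rows and multiline queues {\cite[Section~3]{MVP}}]
The pair $Q$ is a \emph{type $C$ row} if its path starts and ends at height $0$, never goes below $0$, and has all its $\col O$ steps at height $0$. Let $\Rows(k,n)$ be the set of rows with $k$ columns different from $\col O$. With $L=\lambda_1$ and $\lambda'$ the conjugate partition, set
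\[
\MLQ(\lambda,n)=\Rows(\lambda'_1,n)\times\cdots\times\Rows(\lambda'_L,n).
\]
\end{definition}

\subsection{The projection map}

Arrange $2n$ sites on the directed circle
\[
n\to\cdots\to2\to1\to\bar1\to\bar2\to\cdots\to\bar n\to n .
\]
A word $\sigma$ places a particle with label $|\sigma_j|$ at site $j$ if $\sigma_j>0$, and at site $\bar j$ if $\sigma_j<0$. In particular, we identify a line with a set of sites.

Let $A$ and $S$ be any sets of sites with $|A|\le|S|$. Release particles from the sites of $A$ one at a time. Each follows the arrows and takes the first free site of $S$ that it meets, which may be its starting site. Let $\Pair(S,A)$ be the set of sites taken. This set does not depend on the order of release. Indeed, consider two consecutive particles. If they are heading for different free sites, each takes its own in either order. Otherwise they take their common site and the next free one, again in either order.

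\begin{definition}[Queueing maps and projection {\cite[Section~4.2]{MVP}}]
Fix a \emph{new label} $r\ge1$. Let $b$ be a line, and let $\sigma$ be a word with at most $|b|$ particles, all of label at least $r$. Release the particles of $\sigma$ into the sites of $b$ in decreasing order of label, and put a particle of label $r$ on each site of $b$ that stays free. The resulting word is $q_b\sigma$. For $Q=(B,T)$ put $q_Q=q_Bq_T$. For $M=(Q_1,\ldots,Q_L)\in\MLQ(\lambda,n)$, define
\begin{equation}\label{eq:proj}
\proj(M)=q_{Q_1}q_{Q_2}\cdots q_{Q_L}\varnothing ,
\end{equation}
where $q_{Q_r}$ uses the new label $r$.
\end{definition}

Row $r$ creates $\lambda'_r-\lambda'_{r+1}$ particles of label $r$, so $\proj(M)\in\States(\lambda,n)$. A word $\sigma$ is determined by the lines $\sigma^{\ge\ell}$, $\ell\geq 1$, formed by its particles of label at least $\ell$. Since larger labels are released first,
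\begin{equation}\label{eq:levels}
(q_b\sigma)^{\ge\ell}=\begin{cases}\Pair(b,\sigma^{\ge\ell})&\text{if }\ell>r,\\ b&\text{if }\ell\le r.\end{cases}
\end{equation}

\begin{example}
Let $\lambda=(2,1)$ and $n=2$. The projections of the twenty queues $(Q_1,Q_2)$ are:
\[
\begin{array}{c|ccccc}
Q_2\,\backslash\, Q_1&\col{PP}&\col{PN}&\col{UD}&\col{NP}&\col{NN}\\\hline
\col{PO}&21&2\bar1&1\bar2&\bar21&\bar2\bar1\\
\col{OP}&12&2\bar1&2\bar1&\bar12&\bar2\bar1\\
\col{NO}&12&1\bar2&1\bar2&\bar21&\bar2\bar1\\
\col{ON}&12&1\bar2&2\bar1&\bar12&\bar1\bar2
\end{array}
\]
The state $1\bar2$ has one outgoing transition and is entered from $12$ and $\bar1\bar2$. Its balance equation reads $4=3+1$.
\end{example}

\section{The stationary distribution}\label{sec:proof}

\subsection{Local relations}

Fix $0\le i\le n$, and abbreviate $\theta=\theta_i$, $s=s_i$ and $d=d_i$.

\begin{lemma}\label{lem:line}
For every line $b$,
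\begin{align}
\theta q_b&=q_{sb}\,\theta&&\text{if }d(b)\ge0,\label{eq:pass}\\
q_b\,\theta&=q_b&&\text{if }d(b)>0,\label{eq:right}\\
\theta q_b&=q_b&&\text{if }d(b)<0.\label{eq:left}
\end{align}
\end{lemma}

\begin{proof}
First consider one edge $u\to v$ of the circle. Let $t$ act on a set of sites by replacing $v$ with $u$ if the set contains $v$ but not $u$, and trivially otherwise. We claim that
\begin{enumerate}
\item[(a)] $t\Pair(S,A)=\Pair(tS,tA)$ if $S\cap\{u,v\}\ne\{u\}$;
\item[(b)] $\Pair(S,tA)=\Pair(S,A)$ if $u\notin S$;
\item[(c)] $t\Pair(S,A)=\Pair(S,A)$ if $v\notin S$.
\end{enumerate}
In (b), a particle at $u$ walks straight on to $v$. In (c), the site $v$ is never taken.

For (a), compute $\Pair(S,A)$ and $\Pair(tS,tA)$ by releasing first the particle at $u$ and then the one at $v$, when these exist, and then the others in a common order. In neither run does a particle leave the edge while it still has a free site. The only particle that could do so is one starting at $v$ when none starts at $u$. There is no such particle in $tA$; in $A$ it moves first, and either $v\in S$ or $S$ misses the edge. So in both runs the first $|S\cap\{u,v\}|$ visitors to the edge stop there, and later ones pass through. The two runs therefore take the same sites off the edge and equally many on it. In the second run, $u$ is the first site of the edge to be taken. This proves (a).

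On lines, $\theta$ is the product of the maps $t$ for the two disjoint edges $i+1\to i$ and $\bar i\to\overline{i+1}$ if $0<i<n$. It is the map $t$ for $1\to\bar1$ if $i=0$, and for $\bar n\to n$ if $i=n$. For each of these edges $u\to v$,
\[
d(b)>0\ \Rightarrow\ u\notin b,\qquad d(b)<0\ \Rightarrow\ v\notin b,\qquad d(b)=0\ \Rightarrow\ (u\in b\Leftrightarrow v\in b).
\]
Applying (a), (b) or (c) to each edge in turn gives \eqref{eq:pass}--\eqref{eq:left} with $\Pair(b,\cdot)$ in place of $q_b$. The three relations also hold, trivially, for the constant map with value $b$. Finally, $\theta$ commutes with $\sigma\mapsto\sigma^{\ge\ell}$, because this map applies an odd, weakly increasing function to each entry. The lemma now follows from \eqref{eq:levels}.
\end{proof}

\begin{corollary}\label{cor:row}
Let $Q=(B,T)$ be a pair of lines with $|B|=|T|$.
\begin{enumerate}
\item[(i)] If $d(B),d(T)\ge0$ are not both zero, then $\theta q_Q=q_{sQ}\theta$, $\;q_Q\theta=q_Q$ and $\theta q_{sQ}=q_{sQ}$.
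\item[(ii)] If $d(B)=d(T)=0$ or $d(B)<0<d(T)$, then $\theta q_Q=q_Q\theta$.
\item[(iii)] If $d(B)>0>d(T)$, then $\theta q_Q=q_{(sB,T)}$ and $q_Q\theta=q_{(B,sT)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:pass}, $q_b$ commutes with $\theta$ when $d(b)=0$. With this, the three identities in (i) follow from \eqref{eq:pass}, \eqref{eq:right} and \eqref{eq:left}, respectively, and the first case of (ii) is clear. In the second case, both sides equal $q_Q$. For (iii),
\[
\theta q_Bq_T=q_{sB}\theta q_T=q_{sB}q_T,\qquad q_Bq_T\theta=q_B\theta q_{sT}=q_Bq_{sT}.\qedhere
\]
\end{proof}

\subsection{Summing over type $C$ rows}

Extend all maps linearly to formal linear combinations of words, and write $[X,Y]=XY-YX$.

\begin{prop}\label{prop:key}
Fix $k$ and a new label, and let $W=\sum_{Q\in\Rows(k,n)}q_Q$. For $0\le i\le n$,
\begin{equation}\label{eq:key}
[\theta_i,W]=-\sum_{Q\in\Rows(k,n)}d_i(Q)\,q_Q .
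\end{equation}
\end{prop}

\begin{proof}
We sort the rows by their columns $i$ and $i+1$, regarding columns $0$ and $n+1$ as $\col O$.

Suppose $d(Q)\ne0$. Then $s$ moves a level step $\col P$ or $\col N$ past its neighbor, or exchanges $\col P$ and $\col N$ at a boundary. So $sQ$ is again a row, and $d(sQ)=-d(Q)$. These rows thus come in pairs $\{Q,sQ\}$ with $d(Q)>0$. Such a $Q$ has $\col P$ in column $i$ or $\col N$ in column $i+1$, so Corollary~\ref{cor:row}(i) applies and gives
\begin{equation}\label{eq:pair}
[\theta,\;q_Q+q_{sQ}]=q_{sQ}-q_Q .
\end{equation}

Suppose $d(Q)=0$. Since $\col{UO}$ and $\col{OD}$ cannot occur, the two columns are equal, or they are one of $\col{DU}$, $\col{DO}$, $\col{OU}$, $\col{UD}$. In every case but $\col{UD}$, Corollary~\ref{cor:row}(ii) gives $[\theta,q_Q]=0$. Replacing $\col{UD}$ by $\col{PN}$ is a bijection $Q\mapsto Q'$ from the remaining rows to the rows with $d(Q')=2$, and Corollary~\ref{cor:row}(iii) gives
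\begin{equation}\label{eq:peak}
[\theta,q_Q]=q_{sQ'}-q_{Q'} .
\end{equation}

Adding up, the difference $q_{sQ}-q_Q$ appears once for each row with $d(Q)=1$ and twice for each row with $d(Q)=2$. This is \eqref{eq:key}.
\end{proof}

\begin{theorem}[{\cite[Section~4.3]{MVP}}]\label{thm:main}
For every partition $\lambda$ with at most $n$ parts, the stationary distribution of the open-boundary TASEP on $\States(\lambda,n)$ with $\alpha=\beta=1$ is given by \eqref{eq:main}.
\end{theorem}

\begin{proof}
Let $\Theta=\theta_0+\cdots+\theta_n$, and let $W_r$ be the operator $W$ with $k=\lambda'_r$ and new label $r$. Summing \eqref{eq:key} over $i$ and using \eqref{eq:d}, we get $\Theta W_r=W_r\Theta$. By \eqref{eq:proj},
\[
\rho:=\sum_{M\in\MLQ(\lambda,n)}\proj(M)=W_1W_2\cdots W_L\varnothing .
\]
Since $\Theta\varnothing=(n+1)\varnothing$, it follows that $\Theta\rho=(n+1)\rho$. These are the balance equations, so by Lemma~\ref{lem:irr} the stationary distribution is $\rho/|\MLQ(\lambda,n)|$.
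\end{proof}

\section{Further consequences of the local relations}\label{sec:further}

\subsection{The crystal Markov chain}

We recall the chain of \cite[Section~4.3]{MVP}. Fix $i$. A row $Q$ carries $d_i(Q)$ closing parentheses if $d_i(Q)>0$, and $|d_i(Q)|$ opening ones if $d_i(Q)<0$. It carries ``$)($'' if its columns $i,i+1$ are $\col{UD}$, and nothing otherwise. The operator $f_i$ sends $Q$ to $s_iQ$ if $d_i(Q)=1$, and it sends $\col{PN}\mapsto\col{UD}\mapsto\col{NP}$ in columns $i,i+1$.

For a queue $M$, concatenate the parentheses of $Q_1,\ldots,Q_L$ and match them in the usual way. Let $\varphi_i(M)$ and $\varepsilon_i(M)$ count the unmatched ``$)$'' and ``$($''. If $\varphi_i(M)>0$, then $f_iM$ is obtained by applying $f_i$ to the row with the rightmost unmatched ``$)$''. This turns that parenthesis into ``$($'' and preserves the matching. The queues thus split into \emph{$i$-strings}, and $M$ has $\varepsilon_i(M)$ predecessors and $\varphi_i(M)$ successors in its string. The \emph{crystal Markov chain} jumps from $M$ to $f_i^{\,j}M$ at rate $1$, for all $0\le i\le n$ and $1\le j\le\varphi_i(M)$.

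\begin{theorem}[\cite{MVP}]\label{thm:lump}
The crystal Markov chain projects to the TASEP under $\proj$. More precisely, $\proj(f_i^{\,j}M)$ equals $\proj(M)$ for $0\le j<\varphi_i(M)$, and equals $\theta_i\proj(M)$ for $j=\varphi_i(M)$.
\end{theorem}

\begin{proof}
In the product \eqref{eq:proj}, split $q_Q$ into two factors $q_B$ and $q_T$ whenever $Q$ carries two parentheses, giving the first to $q_B$ and the second to $q_T$. By Lemma~\ref{lem:line} and Corollary~\ref{cor:row}:
\begin{itemize}
\item a factor with no parenthesis commutes with $\theta$;
\item a factor $X$ with ``$($'' satisfies $\theta X=X$;
\item a factor $X$ with ``$)$'' satisfies $X\theta=X$ and $\theta X=X'\theta$, where $X'$ is the factor that replaces it when $f_i$ turns this parenthesis around.
\end{itemize}
The product $Y$ of the factors from a ``$($'' to its matching ``$)$'' satisfies $\theta Y=Y=Y\theta$. Hence, with $p=\varphi_i(M)$,
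\[
\proj(M)=C_1X_1\,C_2X_2\cdots C_pX_p\,\sigma ,
\]
where $X_1,\ldots,X_p$ carry the unmatched ``$)$'', each $C_m$ commutes with $\theta$, and $\sigma$ is the word produced by the remaining factors. We have $\theta\sigma=\sigma$, since $\theta$ can be moved to the right until it is absorbed by an unmatched ``$($'' or by $\varnothing$. This settles the case $p=0$.

If $p\ge1$, then $f_i$ replaces $X_p\sigma$ by $X_p'\sigma=X_p'\theta\sigma=\theta X_p\sigma$. The new $\theta$ commutes with $C_p$. It is absorbed by $X_{p-1}$ if $p\ge2$, and it acts on $\proj(M)$ if $p=1$. Since $\varphi_i(f_iM)=p-1$, the theorem follows by iteration.
\end{proof}

For completeness we also prove the remaining statement of \cite{MVP} about this chain. The count of transitions is theirs. The proof of irreducibility is modeled on the extremal vector argument of Akasaka and Kashiwara \cite{AK}.

\begin{prop}[\cite{MVP}]
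The crystal Markov chain is irreducible, and its stationary distribution is uniform.
\end{prop}

\begin{proof}
By \eqref{eq:d}, $\sum_i(\varphi_i(M)-\varepsilon_i(M))=\sum_r\sum_i d_i(Q_r)=0$. So the uniform distribution is stationary, and every state is recurrent. It remains to reach, from any $M$, the queue whose rows all have the form $\col P\cdots\col P\col O\cdots\col O$.

Couple $M$ with a word $\sigma\in\States((n,\ldots,1),n)$, and allow the move $(M,\sigma)\to(f_i^{\varphi_i(M)}M,s_i\sigma)$ whenever $d_i(\sigma)>0$. These moves lead to some closed communicating class $K$. We claim that $\varepsilon_i(Q_r)=0$ whenever $(M,\sigma)\in K$ and $d_i(\sigma)>0$. Assume this for the rows before $r$. Then no ``$)$'' of $Q_r$ is matched, so the move sends $Q_r$ to the last row $Q'$ of its own $i$-string. The first row of that string has weight $s_i\wt(Q')$. The move therefore changes the dot product $\langle\wt(Q_r),\sigma\rangle$ by
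\[
\langle s_i\wt(Q'),\sigma\rangle-\langle\wt(Q_r),\sigma\rangle=\kappa\,\varepsilon_i(Q_r)\,d_i(\sigma)\ge0,
\]
where $\kappa=2$ if $i\in\{0,n\}$ and $\kappa=1$ otherwise. Every move in $K$ lies on a cycle, so this change is zero, and the claim follows by induction on $r$.

By Lemma~\ref{lem:irr}, $K$ contains a pair with $\sigma=(n,\ldots,1)$. Each row of its queue has $\varepsilon_i=0$ for $1\le i\le n$, so its weight is weakly decreasing and nonnegative, and it contains no $\col{UD}$. Such a row has the form $\col P\cdots\col P\col O\cdots\col O$.
\end{proof}

\subsection{General boundary rates}\label{sec:rates}

Now let $\alpha,\beta>0$, and put $x=1/\alpha-1$ and $y=1/\beta-1$. The only change needed is to free the two ends of the path.

\begin{definition}[Free rows]
Let $Q=(B,T)$ be a pair of lines whose zeros are in the same positions, and place its path so that its minimum height is $0$. We call $Q$ a \emph{free row} if all its $\col O$ steps are at height $0$. Set $w(Q)=x^{h_0}y^{h_n}$, where $h_0$ and $h_n$ are the initial and final heights and $0^0=1$. Let $\mathcal F(k,n)$ be the set of free rows with $k$ columns different from $\col O$, and let $Z_{k,n}=\sum_{Q\in\mathcal F(k,n)}w(Q)$.
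\end{definition}

For $k=n$, this is the weight in the two-line formula of Bryc and Zatitskii \cite{BZ} for the single-species TASEP; see also \cite{DEL}. We define $\proj$ on tuples of free rows by \eqref{eq:proj}.

\begin{theorem}\label{thm:rates}
For all $\alpha,\beta>0$ we have $Z_{k,n}>0$, and the stationary probability of $\tau\in\States(\lambda,n)$ is
\[
\pi(\tau)=\sum_{\proj(Q_1,\ldots,Q_L)=\tau}\ \prod_{r=1}^L\frac{w(Q_r)}{Z_{\lambda'_r,n}},\qquad Q_r\in\mathcal F(\lambda'_r,n).
\]
\end{theorem}

\begin{proof}
Put $W=\sum w(Q)q_Q$ and $E_i=\sum w(Q)d_i(Q)q_Q$, with sums over $\mathcal F(k,n)$. Treat $x$ and $y$ as formal variables, and sum instead over all placements of the paths that have nonnegative integer heights and all $\col O$ steps at height $0$. This changes nothing if $k<n$, and it multiplies $W$ and every $E_i$ by $1/(1-xy)$ if $k=n$.

For $0<i<n$, the bijections in the proof of Proposition~\ref{prop:key} preserve $h_0$ and $h_n$, so $[\theta_i,W]=-E_i$. For $i=0$, the only new rows are those starting with $\col D$, and Corollary~\ref{cor:row}(iii) applies to them. Replacing this $\col D$ by $\col N$, with the rest of the path fixed, is a bijection $Q\mapsto Q'$ to the rows with $d_0(Q')=1$. It satisfies \eqref{eq:peak} and $w(Q)=x\,w(Q')$. Together with \eqref{eq:pair}, this gives $[\theta_0,W]=-(1+x)E_0$. Replacing a final $\col U$ by $\col P$ gives $[\theta_n,W]=-(1+y)E_n$ in the same way.

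After cancelling any common factor $1/(1-xy)$, these are polynomial identities, so we may specialize $x$ and $y$. Since $\sum_iE_i=0$ and $\alpha(1+x)=\beta(1+y)=1$, the operator $W$ commutes with $\alpha\theta_0+\theta_1+\cdots+\theta_{n-1}+\beta\theta_n$. As in Theorem~\ref{thm:main}, the vector $W_1\cdots W_L\varnothing$ solves the balance equations, so it equals $\pi$ times its total mass $\prod_rZ_{\lambda'_r,n}$. For $\lambda=(1^k)$, its coefficient at $(\bar1,\ldots,\bar1,0,\ldots,0)$ is $(1+x)^k>0$, since each of the first $k$ columns may be $\col N$ or $\col D$. Hence $Z_{k,n}>0$, and we may divide by the total mass.
\end{proof}

\begin{remark}
At $\alpha=\beta=1$ only type $C$ rows have $w(Q)\neq0$, and Theorem~\ref{thm:rates} reduces to Theorem~\ref{thm:main}. All terms of the formula are nonnegative when $\alpha,\beta\le1$. For larger rates it remains exact, but some terms are negative.
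\end{remark}

\end{document}
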